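# EFFICIENCY BOUNDS AND OPTIMAL ESTIMATION IN MARGINAL HAZARD MODELS FOR MULTIVARIATE FAILURE TIME DATA

Claude

*Autonomous unpublished manuscript*

The best possible accuracy for estimating the regression coefficient in the marginal proportional hazards model is determined when the joint laws of the failure times and of the censoring times are unspecified. Two information matrices arise: the classical semiparametric information, and the largest information carried by weighted martingale estimating equations. Suppose that the two joint laws are Hölder smooth of order $s\ge0$ in the $d$ continuous covariates of a cluster. The exact local asymptotic minimax risk is shown to be given by the first matrix when $s>d/4$ and by the second when $s\le d/4$. One-step estimators attaining both bounds are proposed. The estimator attaining the classical bound uses a new statistic, based on exchanging the censoring times of two clusters, and requires no estimate of either joint law. The two bounds differ under general conditions, and their ratio can be arbitrarily large. For $s<d/4$, no estimator attains the classical bound throughout the model.

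*AMS 2000 subject classifications.* Primary 62N02; secondary 62G20, 62C20.

*Key words and phrases.* Local asymptotic minimax risk, marginal hazard model, martingale, multivariate failure time, one-step estimator, semiparametric efficiency.

**1. Introduction.** Family studies, trials with several endpoints and experiments on litters all produce clusters of dependent, right-censored failure times. The investigator often wants to know how covariates act on each failure time and has no wish to model the dependence. The marginal proportional hazards model of Wei, Lin and Weissfeld [24] serves this purpose. Its working independence estimator is valid whatever the dependence may be (see also Spiekerman and Lin [21]), but makes no use of it.

Much work has gone into recovering the lost information. Cai and Prentice [3] introduced weights into the estimating equations, and Gray and Li [12] found the optimal piecewise constant weights. Chen, Chen and Ying [5] obtained further gains from linear combinations of martingale residuals. Cai, Fan, Zhou and Zhou [2], who let the coefficients vary with an exposure, proposed an optimally weighted average of member-specific estimators, and Fan, Zhou, Cai and Chen [10] studied further weighting schemes. All these procedures are built from the marginal counting process martingales, and their optimality is relative to a class of such procedures. They leave open how accurately the coefficient can be estimated by an arbitrary procedure.

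A different line of work treats multivariate censoring as a coarsening problem. Van der Laan [22] estimated a bivariate survival function efficiently in the absence of covariates. Van der Laan and Robins [23] and Quale, van der Laan and Robins [17] constructed locally efficient estimators, which rely on models for the censoring or failure time law. Ritov and Bickel [18] and Robins and Ritov [19] showed in other problems that information bounds need not be attainable without such models or smoothness assumptions.

In this paper we solve the efficiency problem for the marginal model, for every cluster size. The answer involves the classical information $\mathbf I_*$ and the information $\mathbf I_M$ of the best weighted martingale equation. When the joint laws have more than $d/4$ derivatives in the covariates, we attain $\mathbf I_*$ with an estimator that does not depend on the degree of smoothness. When they have at most $d/4$, no procedure improves on $\mathbf I_M$ in the local minimax sense, and we attain $\mathbf I_M$ with no smoothness at all. Thus weighted martingale equations are optimal among all procedures in the unrestricted model, although they can be arbitrarily inefficient by the classical standard.

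Several ingredients have precedents. It is known that, for two or more failure times, independent censoring is stronger than identification requires [16]. Volterra equations are a familiar tool for multivariate survival functions [7, 11]. Approximating a bound by many moment conditions goes back to Chamberlain [4], and the bias cancellation produced by projection matrices appears in Donald and Newey [8]. The threshold $d/4$ is familiar from quadratic and doubly robust functionals [14, 15, 20], and our lower bound adapts the random-sign mixtures of Robins, Tchetgen Tchetgen, Li and van der Vaart [20]. In those problems the root-$n$ rate is lost below the threshold. Here the rate survives, and the variance changes. The main new ingredients are the exchange statistic, the proof that it captures all the remaining information (Lemma 2), and the identification of the information that survives rough perturbations (Lemma 3).

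Section 2 describes the model and the estimators and gives their asymptotic properties. Section 3 determines the minimax risk. Section 4 compares the two bounds through examples, and Section 5 discusses the scope of the results. All proofs are in Section 6.

**2. Marginal hazards model with unspecified dependence.** Consider $n$ independent and identically distributed clusters, each with $J\ge2$ members. Let $W$ collect all baseline covariates of a cluster. It takes values in a finite union $\mathcal W$ of disjoint closed unit cubes in $\mathbb R^d$, $d\geq1$; discrete covariates label the cubes. The study ends at time $\tau$. Let $T=(T_1,\dots,T_J)$ and $C=(C_1,\dots,C_J)$ be the failure and censoring times, both truncated at $\tau$. They are assumed independent given $W$. We observe $W$ and the outcome $O=(X,\Delta)$, where $X_j=\min(T_j,C_j)$ and $\Delta_j=I(T_j<C_j)$. The hazard of $T_j$ given $W$ is

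$$(1)\qquad \lambda_j(t\mid W)=\lambda_{0j}(t)\exp\{\beta^Tz_j(t,W)\},\qquad 0\le t<\tau ,$$

where $\beta\in\mathbb R^p$, the $z_j$ are known functions and the $\lambda_{0j}$ are unspecified. Time-varying effects and finite basis expansions of the varying coefficients in [2] can be absorbed into $z_j$.

Put $N_j(t)=I(X_j\le t,\Delta_j=1)$, $Y_j(t)=I(X_j\ge t)$ and $dM_j=dN_j-Y_j\lambda_j\,dt$. An additional index $i$ refers to the $i$th cluster. Inequalities between vectors hold coordinatewise, and $\boldsymbol\tau=(\tau,\dots,\tau)$.

2.1. *Estimating functions.* For a weight $h=(h_1,\dots,h_J)$, with $h_j=h_j(t,w)$, let

$$(2)\qquad U_n(\beta;h)=\frac1n\sum_{i,j}\int_0^\tau\{h_j(t,W_i)-\hat h_j(t;\beta)\}\,dN_{ij}(t),$$

where $\hat h_j(t;\beta)$ is the average of the $h_j(t,W_i)$ with weights $Y_{ij}(t)\exp\{\beta^Tz_j(t,W_i)\}$. The choice $h=z$ gives the working independence estimator $\tilde\beta$.

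Our second family of statistics uses pairs of clusters. Let $o=(x,\delta)$ and $o'=(x',\delta')$ be two outcomes. For $A\subset\{1,\dots,J\}$ with complement $B$, let $(o_A,o'_B)$ take its coordinates in $A$ from $o$ and the others from $o'$, and let
$$\mathcal E_A=\{\delta_A=1,\ x_A\le x'_A,\ \delta'_B=0,\ x'_B\le x_B\}.$$
For a bounded function $k$ of an outcome, define the *exchange kernel*

$$(3)\qquad \kappa_k(o,o')=k(o)I(x\le x')-\sum_A k(o_A,o'_B)I(\mathcal E_A).$$

To see its meaning, note that the first of the four times $T_j,C_j,T_j',C_j'$ is always observed. The first term in (3) counts configurations in which all $J$ first events belong to one cluster. The second counts those in which the failures among them belong to one cluster and the censorings to the other. Exchanging $C$ and $C'$ turns one configuration into the other. Hence (3) has mean zero for two clusters with the same covariates, whatever the joint laws are.

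Since covariates are never matched exactly, divide $\mathcal W$ into dyadic cubes, called cells, of the largest edge $e_n$ such that $e_n^d\le n^{-1}\log n$. Let $\Pi$ be the $n\times n$ hat matrix of the least squares fit by a separate polynomial of degree $\lfloor d/4\rfloor$ in each cell, at the design points $W_1,\dots,W_n$. Define

$$(4)\qquad V_n(k)=\frac1n\sum_{i\ne i'}\Pi_{ii'}\,\kappa_k(O_i,O_{i'}).$$

We allow $k$ to depend on $w$ as well, in which case it is evaluated at $W_i$.

2.2. *One-step estimators.* Fix two lists of functions.

- The list $h^{(1)},h^{(2)},\dots$ starts with the $p$ components of $z$. It continues with all weights having a single nonzero coordinate, equal to the indicator of a dyadic interval of $[0,\tau)$ times a dyadic cube of $\mathcal W$.
- The list $k^{(1)},k^{(2)},\dots$ consists of the indicators of all sets $R\times\{\delta\}\times Q$. Here $Q$ is a dyadic cube of $\mathcal W$, and each of the $J$ factors of the rectangle $R$ is a dyadic interval of $[0,\tau)$ or the point $\tau$.

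Repetitions are allowed, and the cube in $k^{(l)}$ is required to have edge at least $2^{-l}$.

Let $K=p+\lceil\log\log n\rceil$. Let $\Psi(\beta)$ be either the vector $(U_n(\beta;h^{(l)}))_{l\le K}$, or this vector followed by $(V_n(k^{(l)}))_{l\le K}$. Form $n_1=\lfloor\sqrt n\rfloor$ disjoint batches of $n_1$ clusters. Let $\Psi_r$ be $\Psi$ computed from batch $r$ as if it were the whole sample, but with the same $K$. Put
$$\widehat\Sigma=\sum_{r=1}^{n_1}\Psi_r(\tilde\beta)\Psi_r(\tilde\beta)^T+K^{-1}\mathrm{Id},\qquad \widehat D=-\frac{\partial\Psi}{\partial\beta^T}(\tilde\beta),\qquad \widehat{\mathbf I}=\widehat D^T\widehat\Sigma^{-1}\widehat D,$$
and

$$(5)\qquad \hat\beta=\tilde\beta+\widehat{\mathbf I}^{-1}\widehat D^T\widehat\Sigma^{-1}\Psi(\tilde\beta).$$

If (5) is undefined, set $\hat\beta=0$. The two choices of $\Psi$ give estimators denoted by $\hat\beta_M$ and $\hat\beta_*$, respectively.

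2.3. *Assumptions and notation.* Let $\mu$ be the $J$-fold product of Lebesgue measure on $[0,\tau)$ plus a unit mass at $\tau$. We impose the following conditions.

(i) Each $z_j$ and each of its derivatives in $w$ is bounded in $(t,w)$. For no $u\ne0$ are all the $u^Tz_j$ almost everywhere equal to functions of $t$ alone.

(ii) $W$ has a density $q$ bounded away from $0$ and $\infty$.

(iii) Given $W=w$, $T$ has a $\mu$-density $f(t\mid w)$ bounded away from $0$ and $\infty$, uniformly in $w$.

(iv) The conditional law $G_w$ of $C$ satisfies $\inf_wG_w\{\boldsymbol\tau\}>0$, and its margins have no atoms in $[0,\tau)$.

Condition (iv) allows separate censoring, a common censoring time, or any other dependence. Let $\mathcal P$ be the set of all $P=(\beta,q,f,G)$ satisfying (1) and (ii)–(iv), with the metric
$$\rho(P,P')=|\beta-\beta'|+\|q-q'\|_\infty+\sup_w\|f(\cdot\mid w)-f'(\cdot\mid w)\|_\infty+\sup_w\|G_w-G'_w\|_{TV}.$$
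Let $|P|_s$ be the Hölder norm of order $s$ of the map $w\mapsto(f(\cdot\mid w),G_w)$, with values normed as in $\rho$. For $s>0$ it controls the derivatives up to order $\lceil s\rceil-1$ and the Hölder constant, with exponent $s-\lceil s\rceil+1$, of the highest ones. For $s=0$ it is the supremum norm. Put $\mathcal P_s=\{P\in\mathcal P:|P|_s<\infty\}$, so that $\mathcal P_0=\mathcal P$. No smoothness in time is assumed.

Let $H$ be the Hilbert space of weights with $\langle h,h'\rangle=\sum_jE\int_0^\tau h_jh'_jY_j\lambda_j\,dt$. Let $H_0$ be the orthogonal complement of the weights that depend on $t$ alone. The projection of $h$ on $H_0$ is $h^\circ=h-\bar h$, where $\bar h_j(t)=E(h_jY_j\lambda_j)/E(Y_j\lambda_j)$. Define
$$m(h)=\sum_jm_j(h_j)=\sum_j\int_0^\tau h_j(t,W)\,dM_j(t),\qquad \mathcal M=\{m(h):h\in H_0\},$$
$$\mathcal N=\{\nu(O,W)\in L_2(P):E(\nu\mid T,W)=E(\nu\mid C,W)=0\}.$$
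The two information matrices are defined by

$$(6)\qquad u^T\mathbf I_Mu=\sup_{h\in H_0}\big[2\langle h,u^Tz\rangle-E\,m(h)^2\big],$$

$$(7)\qquad u^T\mathbf I_*u=\sup_{h\in H_0,\ \nu\in\mathcal N}\big[2\langle h,u^Tz\rangle-E\{m(h)+\nu\}^2\big].$$

Thus $\mathbf I_M^{-1}$ is the smallest sandwich variance available from (2). Finally, let
$$\xi_k(O,W)=E\{\kappa_k(O,O')+\kappa_k(O',O)\mid O,W\},$$
where $O'$ is a conditionally independent copy of $O$ given $W$.

2.4. *Asymptotic properties.* The first theorem describes the geometry of the model. Part (a) has the form suggested by the theory of coarsened data [1, 23]. Part (b) is what makes the classical bound accessible.

THEOREM 1. *Let $P\in\mathcal P$.*

(a) *The orthogonal complement of the nuisance tangent space is $\mathcal M+\mathcal N$, and $\mathbf I_*$ is the efficient Fisher information for $\beta$.*

(b) *The functions $\xi_{k^{(l)}}$, $l\ge1$, span a dense subspace of $\mathcal N$.*

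(c) *$0<\mathbf I_M\le\mathbf I_*<\infty$, and both matrices are $\rho$-continuous in $P$.*

THEOREM 2 (Asymptotic normality). *Let the sample of size $n$ be drawn from $P_n\in\mathcal P$, where $\rho(P_n,P)\to0$ and $P\in\mathcal P$. Then*
$$\sqrt n\{\hat\beta_M-\beta(P_n)\}\xrightarrow{\mathcal L}N\{0,\mathbf I_M(P)^{-1}\}.$$
*If, in addition, $|P_n|_s\le\log n$ for some $s>d/4$ and all large $n$, then*
$$\sqrt n\{\hat\beta_*-\beta(P_n)\}\xrightarrow{\mathcal L}N\{0,\mathbf I_*(P)^{-1}\}.$$
*In each case $\widehat{\mathbf I}$ converges in probability to the corresponding information matrix.*

In particular, the single estimator $\hat\beta_*$ is semiparametrically efficient at every law in $\bigcup_{s>d/4}\mathcal P_s$.

**3. Minimax risk.** Let $\ell\ge0$ be a bounded, continuous, symmetric loss on $\mathbb R^p$ with convex sublevel sets. Write $r(\mathbf I)=E\ell(Z)$ for $Z\sim N(0,\mathbf I^{-1})$. The local asymptotic minimax risk at $P\in\mathcal P_s$ is
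$$\mathcal R_s(P)=\lim_{\varepsilon\downarrow0}\ \sup_{L<\infty}\ \liminf_{n\to\infty}\ \inf_{\hat\beta}\ \sup_{\rho(P',P)\le\varepsilon,\ |P'|_s\le L}E_{P'}\,\ell\big[\sqrt n\{\hat\beta-\beta(P')\}\big].$$
The infimum is over all estimators, including those that depend on $P$, $s$, $\varepsilon$ and $L$. Our main result is the following.

THEOREM 3. *For every $s\ge0$ and every $P\in\mathcal P_s$,*
$$\mathcal R_s(P)=\begin{cases}r\{\mathbf I_M(P)\},& s\le d/4,\\ r\{\mathbf I_*(P)\},& s>d/4.\end{cases}$$
*The two values are attained by $\hat\beta_M$ and $\hat\beta_*$, respectively, also when $\liminf$ is replaced by $\limsup$.*

REMARK 1. The supremum over $L$ matters only at $s=d/4$. For other $s$, the proof gives the same value for any fixed $L>|P|_s$. Note also that $d$ counts the continuous covariates of the whole cluster. If each member has $p$ of its own, the threshold is $Jp/4$.

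The obstruction below the threshold is present at typical fixed laws too. Give $\mathcal P_s$ the metric $\rho(P,P')+|P-P'|_s$.

THEOREM 4. *Let $0\le s<d/4$. Then $\mathcal P_s$ is a Baire space. For any sequence of estimators $\hat\beta_n$,*
$$\limsup_{n\to\infty}E_P\,\ell\big[\sqrt n\{\hat\beta_n-\beta(P)\}\big]\ge r\{\mathbf I_M(P)\}$$
*for all $P\in\mathcal P_s$ outside a set of the first category.*

**4. Examples.** The next theorem shows when the two bounds agree and how far apart they can be.

THEOREM 5. (a) *If $T_1,\dots,T_J$ are independent given $W$, then $\mathbf I_*=\mathbf I_M$.*

(b) *Suppose that, given $W$, the $C_j$ are independent and have positive densities on $(0,\tau)$. Suppose also that, for each $j$ and almost every $(x,w)$, the hazard of $T_j$ at $x$ given $T_{-j}=t$ and $W=w$ is not almost everywhere constant in $t$. Then $\mathbf I_*-\mathbf I_M$ is positive definite.*

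(c) *With $J=2$, $p=1$, time-independent covariates and a fixed censoring law, the ratio $\mathbf I_*/\mathbf I_M$ is unbounded over laws that belong to every $\mathcal P_s$.*

For an example of (b), take the model of Clayton and Cuzick [6], which was used for the simulations in [2]. With $\beta=0$ and unit baseline hazards, its survival function is $(\sum_je^{\alpha t_j}-J+1)^{-1/\alpha}$, $\alpha>0$. The hazard of $T_j$ given the other failure times is
$$\frac{\{1+(J-1)\alpha\}e^{\alpha t_j}}{\sum_le^{\alpha t_l}-J+1},$$
which depends on those times. Let the $C_j$ be independent and uniform on $(0,2\tau)$ before truncation. The resulting law lies in every $\mathcal P_s$ and satisfies (b), whatever $z$ is.

COROLLARY 1. *If $0\le s<d/4$, there is no sequence of estimators with $\sqrt n\{\hat\beta_n-\beta(P)\}\xrightarrow{\mathcal L}N\{0,\mathbf I_*(P)^{-1}\}$ for every $P\in\mathcal P_s$.*

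**5. Concluding remarks.** The information in a cluster has two parts. One is reached by weighting the marginal martingales and needs no smoothness. The other arises because the outcome of one member is informative about the censored failure time of another. It is reached by the exchange statistic, and it can be used uniformly exactly when $s>d/4$.

The results are asymptotic. The sequences $K$ and $e_n$ were chosen to simplify the proofs, and finite-sample behavior has not been studied. We have not treated nonparametric coefficient functions, or different smoothness orders for $f$ and $G$.

The lower bound for $s\le d/4$ concerns the model in which the censoring law is unspecified. If it is known that $C_1=C_2$, the model is smaller and has further unbiased estimating functions. An example is $I(T_1\ge C_1)/S_1(C_1\mid W)-I(T_2\ge C_1)/S_2(C_1\mid W)$, where $S_j(t\mid w)=P(T_j\ge t\mid W=w)$. Theorem 2 holds with or without this knowledge.

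**6. Proofs.** We write $x\lesssim y$ for $x\le\text{const}\cdot y$. The constant does not depend on $n$, on the member of the two lists, or on the law within a small $\rho$-neighborhood of $P$. Let $\pi_0>0$ be a lower bound for $P(X=\boldsymbol\tau\mid W=w)$ in this neighborhood. The norm of $H$ is uniformly equivalent to the Lebesgue $L_2$ norm. Functions of $W$ are the scores for $q$, so orthogonal complements are taken among the $\psi(O,W)\in L_2(P)$ with $E(\psi\mid W)=0$. The law of $O$ given $W=w$ is denoted by $P_w$.

Let
$$\tilde m_j(h_j)=h_j(T_j,W)I(T_j<\tau)-\int_0^{T_j}h_j\lambda_j\,dt,\qquad \tilde m(h)=\sum_j\tilde m_j(h_j),$$
be the uncensored martingale integrals. The map $\tilde m_j$ is an isometry from $L_2(S_j\lambda_jq\,dt\,dw)$ onto the square integrable functions of $(T_j,W)$ with conditional mean zero given $W$; see [9]. Since $m_j(h_j)=\tilde m_j\{h_jI(C_j\ge\cdot)\}$ almost surely,

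$$(8)\qquad E\{m(h)\mid C,W\}=0,\quad E\{m(h)\mid T,W\}=\tilde m(h\bar G),\quad \sum_jE\{m_j(h_j)\tilde m_j(h'_j)\}=\langle h,h'\rangle,$$

where $(h\bar G)_j=h_jP(C_j\ge t\mid W=w)$.

Call a function of $t$ *additive* if it equals $\sum_ja_j(t_j)$. Say that $\varphi(t)$ has *zero margins* if its integral over $t_{-j}$ vanishes for every $j$. By the Hoeffding decomposition, an element of $L_2(\mu)$ is additive if and only if it is orthogonal to all bounded functions with zero margins. Under normalized $\mu$, the variance of an additive function is the sum of the variances of its terms. With (iii) and (8), this gives

$$(9)\qquad E\{m(h)+\nu\}^2\ge E\,\tilde m(h\bar G)^2\gtrsim\|h\|^2,\qquad h\in H,\ \nu\in\mathcal N .$$

We use the following submodels. A *direction* consists of three objects:

- bounded functions $\gamma_j(t)$;
- a finite sum $\varphi(t,w)$ of polynomials in $w$ times bounded functions of $t$ with zero margins;
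- $b(c,w)=b_0(c,w)-E(b_0\mid W=w)$, where $b_0$ is a finite sum of polynomials in $w$ times bounded functions of $c$.

Given an $\mathbb R^p$-valued direction, let $f_j^\theta$ be the marginal density under (1) with coefficient $\beta+\theta$ and baseline hazard $\lambda_{0j}\exp(\theta^T\gamma_j)$. Put

$$(10)\qquad f^\theta=f+(\tau+1)^{1-J}\sum_j(f_j^\theta-f_j^0)+\theta^T\varphi,\qquad dG^\theta_w=(1+\theta^Tb)\,dG_w .$$

For small $\theta$, the margins of $f^\theta$ are the $f_j^\theta$, so (10) defines $P^\theta\in\mathcal P$. If $P\in\mathcal P_s$, then $|P^\theta-P|_s=O(|\theta|)$ by (i).

The score at $\theta=0$ is $E(a+b\mid O,W)$. Here $a=\partial_\theta\log f^\theta|_{\theta=0}$ is bounded, and $E(a\mid T_j,W)=\tilde m_j(z_j+\gamma_j)$. Let $S_z$ be the score when the direction is zero. The remaining part of the score is linear in $(\gamma,\varphi,b)$. The closed span of its components, over all directions, is the nuisance tangent space $\Lambda$.

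LEMMA 1. *The space $\mathcal M$ is closed, and $\Lambda^\perp=\mathcal M+\mathcal N$. The projections $S_M$ and $S_*$ of $S_z$ on these two spaces have covariance matrices $\mathbf I_M$ and $\mathbf I_*$.*

PROOF. Closedness follows from (9). A function $\psi$ is orthogonal to the scores of all $b$ if and only if $E(\psi\mid C,W)=0$. It is orthogonal to the scores of all $\varphi$ if and only if $E(\psi\mid T,W)$ is additive in $T$. By (8) and $\bar G\ge\pi_0$, the latter means that $E(\psi\mid T,W)=E\{m(h)\mid T,W\}$ for some $h\in H$. The two conditions together therefore say that $\psi=m(h)+\nu$ with $\nu\in\mathcal N$.

For such $\psi$, (8) gives $E(\psi a)=\langle h,z+\gamma\rangle$. Orthogonality to the scores of all $\gamma$ thus means $h\in H_0$. Moreover, the bracketed expressions in (6) and (7) equal $2E(\psi\,u^TS_z)-E\psi^2$. The supremum of this quantity over a closed subspace is the squared norm of the projection of $u^TS_z$. $\square$

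The next proof uses an elementary bound. Let $t_1,\dots,t_r$ be independent draws from a law on a cube $[0,\tau]^{J'}$ having no atom except possibly at its top corner $\boldsymbol\tau$. Then

$$(11)\qquad P(t_1\le\dots\le t_r,\ t_r\ne\boldsymbol\tau)\le1/r!,$$

because the events obtained by reordering the draws are almost surely disjoint.

LEMMA 2. *Fix $w$ and omit it from the notation. For bounded $k$, $E\kappa_k(O,O')=0$ and $E(\xi_k\mid T)=E(\xi_k\mid C)=0$. If $\psi\in L_2(P_w)$ is orthogonal to all $\xi_k$, then $\psi=E\{a(T)+b(C)\mid O\}$ for some square integrable $a$ and $b$.*

PROOF. (a) *Antisymmetry.* Almost surely, the first term of $\kappa_k(O,O')$ equals
$$\sum_Ak\{(T_A,1),(C_B,0)\}\,I\{T_A<\min(C_A,T'_A,C'_A),\ C_B\le\min(T_B,T'_B,C'_B)\}.$$
The subtracted sum in (3) is the same expression with $C$ and $C'$ interchanged. So $\kappa_k$ changes sign under $C\leftrightarrow C'$, and it has mean zero given $(T,T')$.

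The kernel $\bar\kappa_k(O,O')=\kappa_k(O,O')+\kappa_k(O',O)$ also changes sign under $C\leftrightarrow C'$, and is invariant when the two clusters are interchanged. It therefore changes sign under $T\leftrightarrow T'$, and has mean zero given $(C,C')$ as well. This proves the first assertion.

Orthogonality of $\psi$ to $\xi_k$ reads

$$(12)\qquad E\big[k(O)I(X\le X')\{\psi(O)+\psi(O')\}\big]=\sum_AE\big[k(O_A,O'_B)I(\mathcal E_A)\{\psi(O)+\psi(O')\}\big].$$

By the first assertion, every function $E\{a(T)+b(C)\mid O\}$ satisfies (12).

(b) *Pure outcomes.* Call an outcome *pure* if no member is censored before $\tau$, or if no member fails. Otherwise call it *mixed*. A pure outcome of the first kind reveals $T=t$; denote the value of $\psi$ there by $\psi_1(t)$. One of the second kind reveals $C=c$; denote the value there by $\psi_0(c)$. Both $\psi_1(T)$ and $\psi_0(C)$ are square integrable, because $\pi_0>0$. Also $\psi_1(\boldsymbol\tau)=\psi_0(\boldsymbol\tau)$.

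Put $R_Fa(c)=E\{a(T)\mid T\ge c\}$ and $R_Gb(t)=E\{b(C)\mid C\ge t\}$. Both operators map integrable functions to bounded ones. The function $E\{a(T)+b(C)\mid O\}$ agrees with $\psi$ on pure outcomes if
$$a+R_Gb=\psi_1,\qquad R_Fa+b=\psi_0 .$$
Eliminating $b$ gives $a-R_GR_Fa=a_0$, where $a_0=\psi_1-R_G\psi_0$ vanishes at $\boldsymbol\tau$. If $g(\boldsymbol\tau)=0$, then $R_GR_Fg(\boldsymbol\tau)=0$ and
$$|R_GR_Fg(t)|\le\pi_0^{-1}E\{|g(T)|I(T\ge t,\ T\ne\boldsymbol\tau)\}.$$
By (11), $\|(R_GR_F)^ra_0\|_\infty\le\pi_0^{-r}E|a_0(T)|/(r-1)!$ for $r\ge1$. The Neumann series therefore converges and gives square integrable solutions $a$ and $b$. After subtracting $E\{a(T)+b(C)\mid O\}$, we may assume that $\psi$ satisfies (12) and vanishes on pure outcomes. It remains to show that $\psi=0$.

(c) *Mixed outcomes.* For bounded $k\ge0$, define
$$\mathcal Sk(o)=\sum_{A}E\big[k(O'_A,o_B)\,I\{X'_A\le x_A,\ X'_j<\tau\text{ for some }j\in A\}\big].$$
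This operator replaces some coordinates of $o$ by earlier ones from a fresh outcome, at least one of which is below $\tau$.

Suppose first that $k$ vanishes on pure outcomes. Apply (12) to $k\,\mathrm{sign}(\psi)/\pi$, where $\pi(x)=P(X\ge x)\ge\pi_0$. The term containing $\psi(O)$ on the left becomes $E(k|\psi|)$. Three terms remain. In each, the argument of $k$ arises from the outcome at which $\psi$ is evaluated by a replacement of the kind just described. The replaced coordinates are all of them in the remaining left-hand term, those in $B$ in the right-hand term with $\psi(O)$, and those in $A$ in the right-hand term with $\psi(O')$. One of the new times is below $\tau$ because the argument of $k$ is mixed. Hence
$$E(k|\psi|)\le3\pi_0^{-1}E(|\psi|\,\mathcal Sk).$$
As $\psi$ vanishes on pure outcomes and $\mathcal S$ is monotone, this holds for all bounded $k\ge0$. Iteration gives $E|\psi|\le(3/\pi_0)^rE(|\psi|\,\mathcal S^r1)$.

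To bound $\mathcal S^r1$, specify at each of the $r$ steps the set $A$ and an index $j\in A$ with $X'_j<\tau$. There are at most $(2^JJ)^r$ such specifications. In each, some $j$ is specified at least $r/J$ times. The $j$th time coordinate never increases, so the corresponding fresh values of $X_j$ form a nonincreasing sequence below $\tau$. By (11),
$$\mathcal S^r1\le(2^JJ)^r/\lceil r/J\rceil!.$$
Letting $r\to\infty$ gives $E|\psi|=0$. $\square$

The following lemma identifies the estimating functions that are also insensitive to products of perturbations of $f$ and $G$. Write $G_{j,w}$ for the margins of $G_w$.

LEMMA 3. *Suppose that, for all $j$ and $w$,*

$$(13)\qquad\text{the law of }c\text{ with }c_j\sim G_{j,w}\text{ and }c_l=\tau\ (l\ne j)\text{ is absolutely continuous with respect to }G_w .$$

*Then $\mathcal M$ is the orthogonal complement of the space spanned by $\Lambda$ and the functions $E(\varphi b/f\mid O,W)$, where $\varphi$ and $b$ are components of scalar directions.*

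PROOF. Regard functions of $(O,W)$ as functions of $(t,c,w)$. Since $m(h)$ is additive in $t$ for fixed $(c,w)$, it is orthogonal to every $\varphi b/f$. Together with Lemma 1, this gives one inclusion.

Conversely, let $\psi$ be in the orthogonal complement. By Lemma 1, $E(\psi\mid C,W)=0$ and $E(\psi\mid T,W)$ is additive. The centering of $b$ can therefore be dropped, and $E(\psi\varphi b_0/f)=0$ for all $\varphi$ and $b_0$. Using countably many $\varphi$, we find that $t\mapsto\psi(t,c,w)$ is additive for almost every $(c,w)$.

In particular this holds at the atom $c=\boldsymbol\tau$, so that $\psi(T,\boldsymbol\tau,W)=\tilde m(h)$ for some $h\in H$. Put $\psi'=\psi-m(h)$. It is additive in $t$, has mean zero given $(C,W)$, and vanishes on outcomes with no censoring before $\tau$.

Fix $w$ and a typical $c$. All $c_j$ are positive by (iv). The additive function $\psi'(\cdot,c)$ vanishes on the box where $t_j<c_j$ for every $j$ with $c_j<\tau$. For such $j$, it does not depend on the value of $t_j$ within $[c_j,\tau]$. It follows that
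$$\psi'(t,c)=\sum_{j:\,c_j<\tau}d_j(c)I(t_j\ge c_j)\qquad\text{for }\mu\text{-almost all }t.$$
The number $d_j(c)$ is the value of $\psi'$ at the outcome in which member $j$ is censored at $c_j$ and the others fail at times $t_{-j}$, for almost all sufficiently small $t_{-j}$. That outcome does not involve $c_{-j}$. Averaging over $t_{-j}\in[0,\varepsilon)^{J-1}$ and letting $\varepsilon\to0$ shows that $d_j(c)=d_j(c_j)$.

The condition $E(\psi'\mid C,W)=0$ now becomes $\sum_{j:c_j<\tau}d_j(c_j)S_j(c_j\mid w)=0$ for $G_w$-almost all $c$. By (13), we may take $c_l=\tau$ for $l\ne j$. Hence $d_j=0$ almost everywhere with respect to $G_{j,w}$ on $[0,\tau)$. Thus $\psi=m(h)$, and $h\in H_0$ because $\psi\perp\Lambda$. $\square$

LEMMA 4. *The following hold uniformly over the two lists and over laws in a small $\rho$-neighborhood of $P$.*

(a) *The first two derivatives of $U_n(\cdot\,;h)$ are bounded by a constant. At the true $\beta$,*
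$$E\Big\{U_n(\beta;h)-\frac1n\sum_im(h^\circ)(O_i,W_i)\Big\}^2\lesssim n^{-2},\qquad E\Big|\frac{\partial U_n}{\partial\beta}+\langle h^\circ,z\rangle\Big|^2\lesssim n^{-1}.$$

(b) *Let $s>d/4$. If the law has Hölder norm of order $s$ at most $3\log n$, and $k$ does not vary with $w$ within cells, then*
$$nE\Big\{V_n(k)-\frac1n\sum_i\xi_k(O_i,W_i)\Big\}^2\lesssim\frac1{\log n}.$$

PROOF. (a) The derivatives are averages, over the failures, of weighted cumulants of bounded variables. So they are bounded.

At the true $\beta$, one may replace $dN_{ij}$ by $dM_{ij}$ in (2). The first difference is then $-\sum_j\int(\hat h_j-\bar h_j)\,n^{-1}\sum_idM_{ij}$. The $j$th term is a martingale integral for the filtration generated by all covariates and the histories of the $j$th members. Its second moment is $\lesssim n^{-1}\int E(\hat h_j-\bar h_j)^2dt$. Now $\hat h_j$ is a bounded ratio of averages of bounded variables, and its denominator has mean bounded away from zero. Chebyshev's inequality gives $E(\hat h_j-\bar h_j)^2\lesssim n^{-1}$, which proves the first bound.

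The negative derivative is $n^{-1}\sum_{i,j}\int\hat c_j\,dN_{ij}$, where $\hat c_j(t)$ is the weighted covariance of $h_j$ and $z_j$ over the risk set. Its martingale part has second moment $\lesssim n^{-1}$. Its compensator differs from $\langle h^\circ,z\rangle$ by $O(n^{-1/2})$ in $L_2$, by the same ratio argument.

(b) We may decrease $s$ so that $d/4<s\le\lfloor d/4\rfloor+1$. Condition on $W_1,\dots,W_n$, and write $P_i=P_{W_i}$. Since $P_w$ is a bounded bilinear function of $f(\cdot\mid w)$ and $G_w$, its Hölder norm in total variation is $\lesssim\log^2n$. Its oscillation within a cell is thus at most $\omega\lesssim e_n^{\min(s,1)}\log^2n$.

Let $n_Q$ be the number of clusters in cell $Q$. The block of $\Pi$ for $Q$ is a projection of bounded rank, and its rows sum to one. Hence
$$\sum_{i,i'}\Pi_{ii'}^2=\operatorname{tr}\Pi\lesssim\frac n{\log n},\qquad\Big(\sum_{i'}|\Pi_{ii'}|\Big)^2\le n_Q\Pi_{ii}\quad(i\in Q),\qquad\sum_{i,i'}|\Pi_{ii'}|\lesssim n .$$
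We apply the Hoeffding decomposition to $nV_n=\sum_{i<i'}\Pi_{ii'}\bar\kappa(O_i,O_{i'})$. A measure in an argument of $\bar\kappa$ denotes integration.

The degenerate part has variance $\lesssim\operatorname{tr}\Pi$.

The $i$th linear term is $\sum_{i'\ne i}\Pi_{ii'}\{\bar\kappa(O_i,P_{i'})-\bar\kappa(P_i,P_{i'})\}$. By Lemma 2, $\bar\kappa(P_i,P_i)=0$, so the expression in braces is $\xi_k(O_i,W_i)+O(\omega)$. The linear term therefore differs from $\xi_k(O_i,W_i)$ by a centered variable of size $\lesssim\Pi_{ii}+\omega(n_Q\Pi_{ii})^{1/2}$. These differences are independent, and their sum has variance $\lesssim\operatorname{tr}\Pi+n\omega^2$.

Again because $\bar\kappa(P_i,P_i)=0$, the mean is
$$-\frac12\sum_{i,i'}(\mathrm{Id}-\Pi)_{ii'}\,\bar\kappa(P_i,P_{i'}).$$
In each cell, write $P_w$ as a Taylor polynomial of degree at most $\lfloor d/4\rfloor$ plus a remainder of total variation $\lesssim e_n^s\log^2n$. The matrix $\mathrm{Id}-\Pi$ annihilates the polynomial in either index. Only the product of the two remainders is left, so the mean is $\lesssim ne_n^{2s}\log^4n$ in absolute value.

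Altogether, the quantity in (b) is $\lesssim1/\log n+\omega^2+ne_n^{4s}\log^8n$. The last two terms decay polynomially because $4s>d$. $\square$

The last lemma contains the lower bound.

LEMMA 5. *Let $P\in\mathcal P_s$ and $\eta>0$. Suppose that either* (a) *$\mathbf I=\mathbf I_*(P)$, or* (b) *$\mathbf I=\mathbf I_M(P)$, $s\le d/4$ and* (13) *holds. Then there are finite sets $\mathcal Q_n\subset\mathcal P_s$ with $\max_{P'\in\mathcal Q_n}\rho(P',P)\to0$ and*
$$\liminf_n\ \inf_{\hat\beta}\ \max_{P'\in\mathcal Q_n}E_{P'}\,\ell\big[\sqrt n\{\hat\beta-\beta(P')\}\big]\ge r(\mathbf I)-\eta .$$
*Moreover, $\max_{P'\in\mathcal Q_n}|P'-P|_s$ is bounded. It tends to zero except possibly in case* (b) *with $s=d/4$.*

PROOF. We treat case (b). Case (a) is obtained by using Lemma 1 in place of Lemma 3 and omitting all terms indexed by $l$; no mixing is then needed.

*Construction.* By Lemma 3, $S_M$ can be approximated arbitrarily well in $L_2$ by $S^{(1)}+S^{(2)}$, where
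$$S^{(1)}=E(a+b\mid O,W),\qquad S^{(2)}=\sum_{l=1}^{l_0}E(\varphi_lb_l/f\mid O,W).$$
Here $S^{(1)}$ is the score of a submodel (10), the $\varphi_l$ are scalar, and the $b_l$ are $\mathbb R^p$-valued.

Choose a smooth function $\chi$ with $0\le\chi\le1$, supported in the interior of the unit cube and equal to one outside a set of small measure. For $0<\vartheta\le1$, divide $\mathcal W$ into new cells of edge $e=1/\lceil(n/\vartheta)^{1/d}\rceil$. Let $\chi_n$ be $\chi$ rescaled to each cell, and put $S_n=S^{(1)}+\chi_n^2S^{(2)}$. By periodic averaging, $ES_nS_n^T$ converges to a matrix $\bar{\mathbf I}$ that does not depend on $\vartheta$. We fix the approximation and $\chi$ so that $\bar{\mathbf I}$ is nonsingular and $r(\bar{\mathbf I})\ge r(\mathbf I)-\eta/3$.

Given signs $\sigma=(\sigma_{lQ})$, let $\zeta_l(w)=\sigma_{lQ}\chi_n(w)$ on cell $Q$. Define $P^{\theta,\sigma}$ by
$$f^{\theta,\sigma}=f^{\theta/\sqrt n}+n^{-1/4}\sum_l\zeta_l\varphi_l,\qquad dG_w^{\theta,\sigma}=\Big(1+n^{-1/2}\theta^Tb+n^{-1/4}\sum_l\zeta_l\,\theta^Tb_l\Big)dG_w .$$
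For bounded $\theta$ and large $n$, this law lies in $\mathcal P_s$. Its coefficient is $\beta+\theta/\sqrt n$, because the $\varphi_l$ have zero margins. Its $\rho$-distance from $P$ is $O(n^{-1/4})$, and
$$|P^{\theta,\sigma}-P|_s\lesssim n^{-1/4}e^{-s}\lesssim\vartheta^{-s/d}n^{s/d-1/4}.$$

*The averaged experiment.* Let the signs be independent and symmetric. Let $\bar P^\theta$ be the average over $\sigma$ of the law of one cluster under $P^{\theta,\sigma}$. Multiply the two density ratios, average over $\sigma$ and condition on $(O,W)$. This gives, uniformly in the data,
$$d\bar P^\theta/dP=1+n^{-1/2}\theta^TS_n+O(n^{-1}).$$
Since $S_n$ is bounded, the experiments $\{(\bar P^\theta)^n\}$ are locally asymptotically normal with information $\bar{\mathbf I}$.

We use the Hájek–Le Cam theorem [13] in the following form. There is a finite set $\Theta$, depending only on $\bar{\mathbf I}$, $\ell$ and $\eta$, such that in any sequence of locally asymptotically normal experiments with information $\bar{\mathbf I}$, the lower limit of the minimax risk for estimating $\theta\in\Theta$ is at least $r(\bar{\mathbf I})-\eta/3$. Fix this $\Theta$, and let $\mathcal Q_n=\{P^{\theta,\sigma}:\theta\in\Theta,\ \sigma\text{ arbitrary}\}$.

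*Comparison with the mixture.* It remains to compare $(\bar P^\theta)^n$ with the mixture $E_\sigma(P^{\theta,\sigma})^n$. The covariates have the same law under both, so condition on them. Write $1+y_\sigma$ for the density of $P_w^{\theta,\sigma}$ with respect to $\bar P_w^\theta$. Then $|y_\sigma|\lesssim n^{-1/4}$ and $E_\sigma y_\sigma=0$.

For independent $\sigma$ and $\sigma'$, the variables $\alpha_i=\int y_\sigma y_{\sigma'}\,d\bar P^\theta_{W_i}$ have mean zero and satisfy $|\alpha_i|\le\alpha=\text{const}\cdot n^{-1/2}$. The constant depends on $\Theta$ but not on $\vartheta$. Each $\alpha_i$ involves only the signs of its own cell. The second moment of the likelihood ratio is therefore
$$\prod_QE_{\sigma,\sigma'}\prod_{i\in Q}(1+\alpha_i)\le\prod_Q\{1+n_Q(n_Q-1)\alpha^2(1+\alpha)^{n_Q}\}\le\exp(Z_n),$$
where $Z_n=\sum_Qn_Q(n_Q-1)\alpha^2(1+\alpha)^{n_Q}$. Each $n_Q$ is binomial with success probability $\lesssim e^d\le\vartheta/n$. Hence $EZ_n\lesssim\alpha^2n^2e^d\lesssim\vartheta$.

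The total variation distance between the two laws is thus at most $E\min[1,\{\exp(Z_n)-1\}^{1/2}]\lesssim\vartheta^{1/2}$. Choose $\vartheta$ so small that the risks under the two laws differ by at most $\eta/3$ for all $\theta\in\Theta$. The risk under the mixture is at most the maximal risk over $\mathcal Q_n$, and the lemma follows. $\square$

PROOF OF THEOREM 1. Part (a) is Lemma 1.

For (b), Lemma 2 gives $\xi_k\in\mathcal N$. Let $\nu\in\mathcal N$ be orthogonal to all $\xi_{k^{(l)}}$. The map $k\mapsto E(\nu\xi_k)$ is integration against a finite signed measure. That measure vanishes on a generating $\pi$-system containing a finite partition of the space, so it is zero. Hence, for almost every $w$, Lemma 2 applies to $\nu(\cdot,w)$ and gives $\nu=E\{a(T)+b(C)\mid O\}$. Since $\nu\in\mathcal N$, it is orthogonal to this function. So $\nu=0$.

For (c), positivity follows from (i) on taking for $h$ a small multiple of $u^Tz^\circ$ in (6). The other inequalities follow from Lemma 1.

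By (b) and the density of the span of the $h^{(l)}$ in $H$, the suprema (6) and (7) may be restricted to finite combinations of the $m(h^{(l)\circ})$ and $\xi_{k^{(l)}}$. These functions are bounded and depend continuously on $P$ in the supremum norm. Hence both quadratic forms are lower semicontinuous.

For upper semicontinuity of $\mathbf I_*$, note that $T$ and $C$ are independent given $(O,W)$. So $E(a\mid O,W)$ has mean zero given $(C,W)$, and is orthogonal to the scores of all $b$. By Lemma 1,

$$(14)\qquad u^T\mathbf I_*u=\inf_{\gamma,\varphi}E\{u^TE(a\mid O,W)\}^2 .$$

For fixed $(\gamma,\varphi)$, $E(a\mid O,W)$ is the ratio of the integrals of $af$ and $f$ over the $t$ compatible with $O$. It is bounded and depends continuously on $P$ in the essential supremum norm. The law of $(O,W)$ is continuous in total variation. Thus (14) is an infimum of continuous functions.

For $\mathbf I_M$, write each element of $H_0$ as $h^\circ$, with $h$ in the fixed space $\{h:\int h_j(t,w)\,dw=0\text{ for all }j,t\}$. On this space $\|h^\circ\|\asymp\|h\|$. The maps $h\mapsto h^\circ$ and $h\mapsto\langle h^\circ,z\rangle$ are continuous in $P$ in operator norm. Furthermore,
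$$|m(h)|\lesssim\sum_j\Big\{|h_j(T_j,W)|I(T_j<\tau)+\int_0^\tau|h_j(t,W)|\,dt\Big\}.$$
This bound does not involve $C$ and has second moment $\lesssim\|h\|^2$. Consequently, passing from $P$ to $P'$ changes $E\,m(h^\circ)^2$ by $\lesssim\rho(P,P')\|h\|^2$. With the uniform coercivity (9), this proves that (6) is continuous. $\square$

PROOF OF THEOREM 2. Let $\mathbf I$ stand for $\mathbf I_M$ or $\mathbf I_*$, and let $\beta_n=\beta(P_n)$. Population quantities are computed under $P_n$. Let $\xi$ be the vector of the functions $m(h^{(l)\circ})$ and, for $\hat\beta_*$, $\xi_{k^{(l)}}$, $l\le K$. Let $D$ have rows $\langle h^{(l)\circ},z\rangle^T$, followed by zero rows for the exchange statistics. Put
$$\Sigma=E\xi\xi^T+K^{-1}\mathrm{Id},\qquad \mathbf I_n=D^T\Sigma^{-1}D,\qquad \Gamma_n=\mathbf I_n^{-1}D^T\Sigma^{-1}.$$

(a) *The limiting variance.* We have
$$u^T\mathbf I_nu=\max_x\{2x^TDu-E(x^T\xi)^2-|x|^2/K\},$$
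with maximizer $x_n=\Sigma^{-1}Du$. Comparison with (6) or (7) gives

$$(15)\qquad u^T\mathbf I_nu+|x_n|^2/K\le u^T\mathbf I(P_n)u\to u^T\mathbf I(P)u .$$

Inserting a fixed $x$ with finitely many nonzero entries, and using density as in the proof of Theorem 1(c), gives $\liminf u^T\mathbf I_nu\ge u^T\mathbf I(P)u$. Hence $\mathbf I_n\to\mathbf I(P)$. By (15), $K^{-1}\Gamma_n\Gamma_n^T\to0$. It follows that
$$\operatorname{Var}(\Gamma_n\xi)=\mathbf I_n^{-1}-K^{-1}\Gamma_n\Gamma_n^T\to\mathbf I(P)^{-1}.$$

(b) *Estimation of the weights.* The function $U_n(\cdot\,;z)$ is the gradient of a concave function. By Lemma 4(a), it is $O_P(n^{-1/2})$ at $\beta_n$, its derivative there has a negative definite limit, and its second derivative is bounded. Therefore $\tilde\beta-\beta_n=O_P(n^{-1/2})$.

For large $n$, the cubes in $k^{(1)},\dots,k^{(K)}$ are unions of cells, both for the sample and for the batches. Also $\log n\le3\log n_1$. So Lemma 4 applies to each batch. Each coordinate of $\sqrt{n_1}\Psi_r(\tilde\beta)$ is then the sum of three terms:

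- a normalized sum of bounded, independent, centered variables, namely the corresponding coordinate of $\xi$;
- a remainder with second moment $\lesssim1/\log n$;
- a term bounded by $\text{const}\cdot\sqrt{n_1}|\tilde\beta-\beta_n|=O_P(n^{-1/4})$.

The first terms are independent across batches and have bounded fourth moments. Chebyshev's and the Cauchy–Schwarz inequalities give $\|\widehat\Sigma-\Sigma\|=O_P\{K^2(\log n)^{-1/2}\}$. Lemma 4(a) gives $\|\widehat D-D\|=O_P(Kn^{-1/2})$.

Since $\|\Sigma^{-1}\|$ and $\|\widehat\Sigma^{-1}\|$ are at most $K$, and $K=O(\log\log n)$, we obtain $\widehat{\mathbf I}-\mathbf I_n=o_P(1)$. Likewise, $\widehat\Gamma=\widehat{\mathbf I}^{-1}\widehat D^T\widehat\Sigma^{-1}$ differs from $\Gamma_n$ by a quantity that is $o_P(1)$ even after multiplication by any power of $K$.

(c) *Asymptotic normality.* Taylor expansion gives $\Psi(\tilde\beta)=\Psi(\beta_n)-\widehat D(\tilde\beta-\beta_n)+O_P(K/n)$. Since $\widehat\Gamma\widehat D=\mathrm{Id}$, (5) and Lemma 4 yield
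$$\sqrt n(\hat\beta-\beta_n)=\sqrt n\,\widehat\Gamma\Psi(\beta_n)+o_P(1)=n^{-1/2}\sum_i\Gamma_n\xi(O_i,W_i)+o_P(1).$$
The summands are bounded by a power of $K$. The Lindeberg theorem and step (a) complete the proof. $\square$

PROOF OF THEOREM 3. Suppose that the upper bound, with $\limsup$, failed for $\hat\beta_M$ or $\hat\beta_*$ in the respective case. We could then choose $n_r\to\infty$ and laws $P_{n_r}$ with $\rho(P_{n_r},P)\to0$ and $|P_{n_r}|_s\le\log n_r$, along which the risk exceeds the stated value by a fixed amount. This contradicts Theorem 2.

For $s>d/4$, the lower bound is Lemma 5(a). For $s\le d/4$, let $P^{(\varepsilon)}$ be $P$ with $G_w$ replaced by
$$(1-\varepsilon)G_w+\varepsilon\,G_{1,w}\otimes\dots\otimes G_{J,w}.$$
This law has the same censoring margins as $P$, lies in $\mathcal P_s$ and satisfies (13). Its distance from $P$ is $O(\varepsilon)$ in both $\rho$ and $|\cdot|_s$. Any $\rho$-neighborhood of $P$ contains a neighborhood of $P^{(\varepsilon)}$ for small $\varepsilon$. Apply Lemma 5(b) at $P^{(\varepsilon)}$, and let $\eta\to0$ and $\varepsilon\to0$. The continuity of $\mathbf I_M$ gives the result. $\square$

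PROOF OF THEOREM 4. The strict positivity requirements in (ii)–(iv) define an open subset of a Banach space. The other requirements define a relatively closed subset of it. Hence $\mathcal P_s$ is a Baire space.

For each $n$, the risk of $\hat\beta_n$ is continuous in $P$, and so is $r\{\mathbf I_M(P)\}$. Therefore the set $\mathcal F_l$ of laws at which the risk is at most $r\{\mathbf I_M(P)\}-1/l$ for all $n\ge l$ is closed.

If $\mathcal F_l$ had an interior point, it would have one satisfying (13), by the construction in the preceding proof. At that point the sets $\mathcal Q_n$ of Lemma 5(b) would eventually lie in $\mathcal F_l$, because $s<d/4$. This contradicts Lemma 5 with $\eta<1/l$. So each $\mathcal F_l$ is nowhere dense. The asserted inequality holds outside $\bigcup_l\mathcal F_l$. $\square$

PROOF OF THEOREM 5. (a) Under independence, $m(z^\circ)=E\{\tilde m(z^\circ)\mid O,W\}$, which is orthogonal to $\mathcal N$. Also $E\{m(h)m(z^\circ)\}=\langle h,z\rangle$ for $h\in H_0$, since the members are independent given $(C,W)$. Hence $S_M=S_*=m(z^\circ)$.

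(b) Suppose that $u^T\mathbf I_*u=u^T\mathbf I_Mu$. Then $u^TS_*=u^TS_M=m(h)$ for some $h\in H_0$. Both $S_z$ and $S_z-S_*$ are orthogonal to $\mathcal N$, so $\psi=m(h)$ is orthogonal to $\mathcal N$. We show that $h=0$, which forces $u=0$ by Theorem 1(c).

Fix a typical $w$. Then $\psi$ satisfies (12). On the two sides of (12), the argument of $k$ has the same law, namely $\pi(x)P_w(do)$. Conditioning on that argument gives, for almost every outcome $o=(x,\delta)$ with failure set $A$,

$$(16)\qquad \psi(o)+E(\psi\mid X\ge x)=E(\psi\mid O_A=o_A,\ X_B\ge x_B)+E(\psi\mid O_B=o_B,\ X_A\ge x_A).$$

Apply (16) to outcomes in which member $j$ is censored at $y<\tau$ and $T_{-j}=t$ is fully observed. For $l\ne j$, the contributions of $m_l$ to the two sides cancel, because $C_j$ is independent of $(T,C_{-j})$. The contribution of $m_j$ leaves
$$g(y,t):=E(m_j\mid T_{-j}=t,\ X_j\ge y)=E(m_j\mid T_{-j}\ge t,\ X_j\ge y)$$
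for almost all $(y,t)$. Thus $g(y,\cdot)$ equals its own average over upper orthants, with weights bounded above and below. In particular, $g_0(t)=g(y,t)-g(y,\boldsymbol\tau)$ satisfies $|g_0(t)|\lesssim\int_{t'\ge t,\,t'\ne\boldsymbol\tau}|g_0(t')|$, the integral being with respect to the $(J-1)$-fold version of $\mu$. Iterating and using (11) gives $g_0=0$.

It follows that
$$v(y)=g(y,t)+\int_0^yh_j\lambda_j=E\Big(\int_y^\tau h_j\,dM_j\ \Big|\ T_{-j}=t,\ X_j\ge y\Big)$$
does not depend on $t$. Let $\lambda^t$ be the hazard of $T_j$ given $T_{-j}=t$, and let $\lambda^C$ be the hazard of $C_j$. With $\pi_t(y)=P(X_j\ge y\mid T_{-j}=t)$, we have $v(y)\pi_t(y)=\int_y^\tau h_j(\lambda^t-\lambda_j)\pi_t$. Differentiation gives
$$v'=(v-h_j)\lambda^t+v\lambda^C+h_j\lambda_j .$$
Only $\lambda^t$ depends on $t$, and it is not constant in $t$. So $v=h_j$ almost everywhere. Then $v'=(\lambda^C+\lambda_j)v$ and $v(\tau)=0$, which gives $h_j=v=0$.

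(c) Let $W$ be uniform on the unit cube. Take $\tau=1$, $\beta=0$, $\lambda_{0j}=1$, $z_1=w_1-1/2$ and $z_2=0$. Let $C_1$ and $C_2$ be independent and uniform on $(0,2)$ before truncation, and independent of $W$.

Consider two laws for $T$ with these margins. Under $F_1$ the coordinates are independent. Under $F_0$ the events $\{T_1<1/2\}$ and $\{T_2<1/2\}$ coincide, and the coordinates are independent given this event and given its complement. Take $F=(1-\varepsilon)F_0+\varepsilon F_1$.

The variable $\zeta=z_1\{I(T_1\ge1/2)-I(T_2\ge1/2)\}$ has $E\zeta^2\le\varepsilon$. For every direction, $E(\zeta a)=-\frac12e^{-1/2}Ez_1^2$, since $Ez_1=0$. So $Ea^2$ is at least a fixed multiple of $1/\varepsilon$. When $C=\boldsymbol\tau$, which has probability $1/4$, we have $E(a\mid O,W)=a$. By (14), $\mathbf I_*\to\infty$ as $\varepsilon\to0$.

Neither $m(h)$ nor $\|h\|$ depends on $\varepsilon$, and $E\,m(h)^2\ge(1-\varepsilon)E_{F_0}m(h)^2$. To show that $\mathbf I_M$ stays bounded, it is therefore enough to prove $E_{F_0}m(h)^2\ge\text{const}\cdot\|h\|^2$. We may work with a fixed $w$.

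If the bound failed, there would be weights of norm one with $E_{F_0}m(h)^2\to0$. Restricting to $C=\boldsymbol\tau$ and using conditional independence, each $\tilde m_j(h_j)$ would approach the one-dimensional space spanned by the centered indicator of $\{T_j<1/2\}$. A subsequence would then converge to some $h$ of norm one with $m(h)=0$ almost surely. On $\{T_1=1\}$, this says that $\int_0^{C_1}h_1\,dt=m_2(h_2)$. Since $C_1$ is independent of $(T,C_2)$, we get $h_1=0$. Likewise $h_2=0$, a contradiction. $\square$

PROOF OF COROLLARY 1. By Theorem 1(c) and the example in Section 4, the laws at which $\mathbf I_*-\mathbf I_M$ is positive definite form a nonempty open subset of $\mathcal P_s$. Take $\ell(x)=1-\exp(-|x|^2/2)$, so that $r(\mathbf I_M)>r(\mathbf I_*)$ on this set. By Theorem 4, the set contains a law at which the upper limit of the risk is at least $r(\mathbf I_M)$. At that law the stated convergence fails. $\square$

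## REFERENCES

[1] Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins Univ. Press, Baltimore.

[2] Cai, J., Fan, J., Zhou, H. and Zhou, Y. (2007). Hazard models with varying coefficients for multivariate failure time data. *Ann. Statist.* **35** 324–354.

[3] Cai, J. and Prentice, R. L. (1995). Estimating equations for hazard ratio parameters based on correlated failure time data. *Biometrika* **82** 151–164.

[4] Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34** 305–334.

[5] Chen, Y., Chen, K. and Ying, Z. (2010). Analysis of multivariate failure time data using marginal proportional hazards model. *Statist. Sinica* **20** 1025–1041.

[6] Clayton, D. and Cuzick, J. (1985). Multivariate generalizations of the proportional hazards model. *J. Roy. Statist. Soc. Ser. A* **148** 82–117.

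[7] Dabrowska, D. M. (1988). Kaplan–Meier estimate on the plane. *Ann. Statist.* **16** 1475–1489.

[8] Donald, S. G. and Newey, W. K. (1994). Series estimation of semilinear models. *J. Multivariate Anal.* **50** 30–40.

[9] Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. *Ann. Statist.* **18** 38–62.

[10] Fan, J., Zhou, Y., Cai, J. and Chen, M. (2009). Gaining efficiency via weighted estimators for multivariate failure time data. *Sci. China Ser. A* **52** 1113–1128.

[11] Gill, R. D., van der Laan, M. J. and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 545–597.

[12] Gray, R. J. and Li, Y. (2002). Optimal weight functions for marginal proportional hazards analysis of clustered failure time data. *Lifetime Data Anal.* **8** 5–19.

[13] Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer, New York.

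[14] Liu, L., Mukherjee, R., Newey, W. K. and Robins, J. M. (2017). Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577.

[15] McClean, A., Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2024). Double cross-fit doubly robust estimators: Beyond series regression. arXiv:2403.15175.

[16] Pruitt, R. C. (1993). Identifiability of bivariate survival curves from censored data. *J. Amer. Statist. Assoc.* **88** 573–578.

[17] Quale, C. M., van der Laan, M. J. and Robins, J. M. (2006). Locally efficient estimation with bivariate right-censored data. *J. Amer. Statist. Assoc.* **101** 1076–1084.

[18] Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* **18** 925–938.

[19] Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* **16** 285–319.

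[20] Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* **3** 1305–1321.

[21] Spiekerman, C. F. and Lin, D. Y. (1998). Marginal regression models for multivariate failure time data. *J. Amer. Statist. Assoc.* **93** 1164–1175.

[22] van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. *Ann. Statist.* **24** 596–627.

[23] van der Laan, M. J. and Robins, J. M. (2003). *Unified Methods for Censored Longitudinal Data and Causality*. Springer, New York.

[24] Wei, L. J., Lin, D. Y. and Weissfeld, L. (1989). Regression analysis of multivariate incomplete failure time data by modeling marginal distributions. *J. Amer. Statist. Assoc.* **84** 1065–1073.
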